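\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ASCR}{\operatorname{ASCR}}
\newcommand{\ARCR}{\operatorname{ARCR}}
\newcommand{\Lip}{\operatorname{Lip}}
\begin{document}

\title{Sharp lower bounds for the asymptotic curvature ratios of noncompact manifolds containing a neck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(\M^n,g)$ be a complete connected noncompact Riemannian manifold with nonnegative sectional curvature, and fix $O\in\M$. Write $R$ for the scalar curvature and $\|Rc\|$ for the largest eigenvalue of the Ricci tensor. The \textit{asymptotic scalar curvature ratio} and the \textit{asymptotic Ricci curvature ratio} are
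\[
\ASCR(g)=\limsup_{x\to\infty}R(x)\,d(x,O)^2,\qquad
\ARCR(g)=\limsup_{x\to\infty}\|Rc\|(x)\,d(x,O)^2 .
\]
Both are unchanged by rescaling $g$ or moving $O$. Expanding $R$ and $Rc$ in sectional curvatures gives
\begin{equation}\label{compare}
2\ARCR(g)\le\ASCR(g)\le n\ARCR(g).
\end{equation}

The gap theorems of Eschenburg, Schroeder and Strake \cite{ESS-89}, Drees \cite{D-94}, and Petrunin and Tuschmann \cite{PT-01} describe when these ratios can vanish. Hamilton's work on the Ricci flow \cite{H-95}, \cite{H-97} leads to a different question: how large must they be if some piece of $\M$ is a neck, that is, is close to a round cylinder? We recall what is known.

\begin{enumerate}
\item Chow and Lu \cite{CL-02} proved the following for \emph{odd} $n\ge3$. Given $C_0$, there is $(\varepsilon,k,L)$ such that an orientable $\M^n$ with bounded positive sectional curvature and an embedded $(\varepsilon,k,L)$-neck has $\ASCR\ge C_0$. Their proof takes $\varepsilon$ at most a small multiple of $1/L$, and yields a lower bound of order $L^{(2n-2)/(2n-1)}$.

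\item They used this to study noncompact Type I ancient solutions with positive curvature. That part of the story is complete. Cheng and Zhang \cite{CZ-21} showed that such solutions are noncollapsed, and Lynch and Royo Abrego \cite{LR-22} showed that no noncollapsed ones exist. These results use the flow and give no bound for a general metric.

\item The proof in \cite{CL-02} shows that a neck makes the asymptotic volume ratio small, and then applies the Gauss--Bonnet formula. In dimension three the relation between volume and curvature is now known exactly, by work of Hu \cite{Hu-26} and Xu \cite{X-26}; see Remark \ref{three}. In even dimensions small volume does not force large curvature. For example, the Cheeger deformation of $\mathbb{C}^{n/2}$ along the Hopf action has nonnegative curvature, zero asymptotic volume ratio and finite ASCR.
\end{enumerate}

In this paper we prove the neck theorem in every dimension $n\ge3$, with the optimal order $\varepsilon^{-2}$. We need no orientability, no upper curvature bound, no strict positivity and no lower bound on $L$. We also find the optimal leading constant for ARCR in all dimensions, and for ASCR when the curvature operator is nonnegative and $4\nmid n$. Volume is replaced by the following idea. \emph{A cross-section of the neck can be carried to infinity so that it stays small compared with its distance from the origin. If the curvature there were too small, this sphere could be contracted without crossing the neck.}

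\section{Main results}

Throughout, $m=n-1\ge2$, $S^m$ is the unit sphere, and $C$ denotes constants depending only on $n$. Let
\[
N:S^m\times[z_-,z_+]\to\M
\]
be a smooth embedding and let $\bar g$ be the product metric on its domain. The \textit{mean radius} $r(z)$ is the radius of the round sphere having the same area as the slice $N(S^m\times\{z\})$. Put $\hat g=r^{-2}N^*g$.

\begin{definition}[\cite{H-97}, \cite{CL-02}]
Let $k\ge1$ and $L>0$. We call $N$ an embedded $(\varepsilon,k,L)$\emph{-neck} if it is normal in Hamilton's sense, $z_+-z_-\ge2L$, and
\begin{equation}\label{neck}
|\hat g-\bar g|_{\bar g}\le\varepsilon,\qquad
|\bar\nabla^j\hat g|_{\bar g}\le\varepsilon,\qquad
\Big|\frac{d^j\log r}{dz^j}\Big|\le\varepsilon\qquad(1\le j\le k).
\end{equation}
\end{definition}

Normality is a choice of gauge, described in \S2 of \cite{CL-02}. Our lower bounds do not use it, except in Remark \ref{three}, and they use (\ref{neck}) only for $j=1$. Define
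\[
\ell=\ell(\varepsilon,L)=\frac{1-\frac35e^{-2\varepsilon L}}{\varepsilon},
\qquad\text{so that}\qquad \frac{2}{5\varepsilon}\le\ell\le\frac1\varepsilon .
\]
Our main result is the following. It is proved in \S\ref{proofs}.

\begin{theorem}\label{main}
Let $(\M^n,g)$, $n\ge3$, be a complete connected noncompact Riemannian manifold with nonnegative sectional curvature which contains an embedded $(\varepsilon,k,L)$-neck with $0<\varepsilon\le1/20$.

(i) We have
\[
\ARCR(g)\ge(n-2)(\ell-7)^2 .
\]
In particular $\ASCR(g)\ge2(n-2)(\ell-7)^2\ge(n-2)/(200\,\varepsilon^2)$.

(ii) If the curvature operator is nonnegative and $n$ is not divisible by $4$, then
\[
\ASCR(g)\ge(n-1)(n-2)(\ell-7)^2-C .
\]
\end{theorem}

There is also a version involving a single slice, which need not be close to a round sphere. Principal curvatures are taken with respect to the outer normal, so that they are positive for a Euclidean ball.

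\begin{theorem}\label{slice}
Let $(\M^n,g)$, $n\ge3$, be complete, connected and noncompact with nonnegative sectional curvature. Let $\Omega\subset\M$ be a compact smooth domain whose boundary has principal curvatures at most $\kappa>0$ and is the image of a $\lambda$-Lipschitz diffeomorphism $S^m\to\partial\Omega$. Suppose $\kappa\lambda<1/\pi$. Then
\[
\ARCR(g)\ge(n-2)\Big(\frac1{\kappa\lambda}-\pi\Big)^2-(n-1).
\]
If the curvature operator is nonnegative and $n$ is not divisible by $4$, then
\[
\ASCR(g)\ge(n-1)(n-2)\Big(\frac1{\kappa\lambda}-\pi\Big)^2-C .
\]
\end{theorem}

The examples of \S\ref{examples} show that these bounds are sharp.

\begin{proposition}\label{sharp}
For $n\ge3$ and $0<\beta<1$ there is a complete metric on $\mathbb{R}^n$ with bounded positive curvature operator such that
\[
\ARCR=(n-2)(\beta^{-2}-1),\qquad\ASCR=(n-1)(n-2)(\beta^{-2}-1).
\]
It contains an embedded $(\varepsilon,k,L)$-neck for all $\varepsilon>\beta$, $k$ and $L$. It also contains domains as in Theorem \ref{slice} with $\kappa\lambda$ arbitrarily close to $\beta$.
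\end{proposition}

Thus in every dimension $n\ge 3$ the infimum of ASCR over manifolds with an $(\varepsilon,k,L)$-neck is comparable to $\varepsilon^{-2}$ for small $\varepsilon$, uniformly in $k$ and $L$. The leading constants $n-2$ and $(n-1)(n-2)$ are optimal in Theorem \ref{slice} as $\kappa\lambda\to0$. They are optimal in Theorem \ref{main} as $\varepsilon\to0$ and $\varepsilon L\to\infty$. A capped cylinder shows that there is no such result for $n=2$.

We have not been able to find the best constant for the scalar curvature in full generality.

\begin{conjecture}
The scalar curvature bounds in Theorems \ref{main}(ii) and \ref{slice} hold for all $n\ge3$, assuming only nonnegative sectional curvature.
\end{conjecture}

In the cases not covered above we know only that the best constant lies between $2(n-2)$ and $(n-1)(n-2)$. When $4\mid n$ the index that we use is not available. The same difficulty affects scalar curvature comparison for odd-dimensional spheres with general metrics of nonnegative curvature operator; see \cite{FSS-26}.

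The proofs draw on three existing tools. The first is the Perelman--Petrunin gradient flow of a semiconcave function \cite{P-07}. The second is the maximum principle for Lipschitz constants under the harmonic map heat flow, due to Lee and Tam \cite{LT-22} and Lee and Wan \cite{LW-23}. The third is the Dirac operator estimate of Llarull \cite{L-98} and Goette and Semmelmann \cite{GS-02}; the use of the Kervaire semi-characteristic also comes from \cite{GS-02}. The last two tools were developed for closed targets. Here the target is the end of $\M$, which may be collapsed, and we work in $\M$ itself without passing to a limit space.

\section{Distance functions and necks}

The aim of this section is Proposition \ref{push}, which produces small essential spheres arbitrarily far out. From now on $\M$ is complete, connected and noncompact, with nonnegative sectional curvature.

\subsection{Busemann functions and distance functions}

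For a ray $\gamma$ from $O$ let $b_\gamma=\lim_{T\to\infty}(T-d(\cdot,\gamma(T)))$, and put $b=\sup_\gamma b_\gamma$. We use the following standard facts (see \cite{CG-72} and \S3.1 of \cite{CL-02}).

\begin{lemma}\label{busemann}
The function $b$ is convex, its sublevel sets are compact, and $b(x)/d(x,O)\to1$ as $x\to\infty$. For every $\eta>0$, each $b_\gamma$ has at each point a smooth lower support function with Hessian at least $-\eta g$ at that point.
\end{lemma}

Let $\Omega$ be a compact smooth domain whose boundary has principal curvatures at most $1/a$, where $a>0$. Set
\[
\rho=a+d(\cdot,\Omega),\qquad u=\rho^2/2 .
\]
For $x\notin\Omega$ let $\X(x)\subset T_x\M$ be the set of terminal velocities of unit speed minimizing geodesics from $\Omega$ to $x$.

\begin{lemma}\label{hessian}
Let $x\notin\Omega$ and $X\in\X(x)$. Then $\rho$ has a smooth upper support function at $x$ with gradient $X$ and Hessian at most $(g-X\otimes X)/\rho(x)$ at $x$. Hence $u$ has one with Hessian at most $g$ at $x$.
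\end{lemma}

\begin{proof}
Let $\gamma:[0,d]\to\M$ be the geodesic ending with velocity $X$. For small $v\in T_x\M$ choose curves from $\partial\Omega$ to $\exp_xv$, depending smoothly on $v$, whose variation field along $\gamma$ has normal part $\frac{a+t}{a+d}v^\perp(t)$. Here $v^\perp(t)$ is parallel. The length of these curves, plus $a$, is an upper support function for $\rho$. Since the curvature is nonnegative, the second variation of length is at most
\[
\Big(\frac1a\cdot\frac{a^2}{(a+d)^2}+\frac{d}{(a+d)^2}\Big)|v^\perp|^2=\frac{|v^\perp|^2}{\rho(x)} .
\]
The first variation is $\langle X,v\rangle$, and the lemma follows.
\end{proof}

Call $x\notin\Omega$ \textit{regular} if some $v\in T_x\M$ satisfies $\langle v,X\rangle>0$ for all $X\in\X(x)$. The set $U$ of regular points is open. A partition of unity gives a smooth vector field $V$ on $U$ with
\begin{equation}\label{V}
\langle V(x),X\rangle>0\qquad\text{for all }x\in U,\ X\in\X(x);
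\end{equation}
see \cite{GS-77}.

By Lemma \ref{hessian}, $u''\le1$ along unit speed geodesics in $\M\setminus\Omega$. Such a function has a unique forward gradient flow $\Phi_s$, jointly continuous in $s\ge0$ and the point (\cite{P-07}, \S\S1.3, 2.1, 2.2; the construction and the estimates there are local). The flow lines do not decrease $u$ and have speed at most $\rho$, so they stay in $\M\setminus\Omega$ for all time. We need three properties.

\begin{enumerate}
\item[(F1)] $\Phi_s$ multiplies the length of any curve by at most $e^s$.
\item[(F2)] $\Phi_s$ fixes every point that is not regular.
\item[(F3)] Let $\sigma$ be a \textit{ray from $\Omega$}, that is, a unit speed geodesic with $d(\sigma(t),\Omega)=t$ for all $t\ge0$. Then $\rho(\Phi_s\sigma(t))=e^s\rho(\sigma(t))$ for $t>0$.
\end{enumerate}

The first is the basic distance estimate for gradient curves. The second holds because all directional derivatives of $u$ at such a point are nonpositive, so the gradient vanishes. The third holds because $\nabla u=\rho\,\sigma'$ along $\sigma$. A ray from $\Omega$ exists since $\M$ is complete and noncompact.

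\subsection{Necks in manifolds with nonnegative sectional curvature}

We isolate the property of a neck that will be used.

\begin{definition}
Let $\Omega$, $a$ and $\rho$ be as above, and let $q>\pi$. A \emph{$q$-collar} is a smooth embedding $(x,\tau)\mapsto f_\tau(x)$ of $S^m\times[0,1]$ in $\M\setminus\operatorname{int}\Omega$ with $f_0(S^m)=\partial\Omega$, such that the numbers
\[
q_\tau=\frac{\min\rho\circ f_\tau}{\Lip f_\tau}
\]
satisfy $q_\tau>\pi$ for all $\tau$, and $q_1\ge q$.
\end{definition}

For $\tau>0$ the sphere $f_\tau(S^m)$ bounds a compact domain containing $\Omega$ in its interior. So its mod $2$ intersection number with any ray from $\Omega$ is $1$. In particular it meets that ray, and $f_\tau$ is \emph{not null-homotopic in $\M\setminus\Omega$}.

The following lemma is proved in Appendix A.

\begin{lemma}\label{neckcollar}
If $\ARCR(g)<\infty$ and $\M$ contains an embedded $(\varepsilon,k,L)$-neck with $\varepsilon\le1/20$, then $\M$ contains an $(\ell-2)$-collar.
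\end{lemma}

\subsection{Moving a collar to infinity}

\begin{proposition}\label{push}
Suppose $\M$ contains a $q$-collar, and let $0<p<q-\pi$. For arbitrarily large $\Lambda$ there is a smooth map $F:S^m\to U$ with
\[
\Lip F\le\Lambda,\qquad\min\rho\circ F=p\Lambda ,
\]
which is homotopic in $U$ to $f_\tau$ for every $\tau\in(0,1]$.
\end{proposition}

\begin{proof}
Fix $\tau\in(0,1]$ and put $\lambda=\Lip f_\tau$. By (F1), $\Phi_s\circ f_\tau$ is $e^s\lambda$-Lipschitz, so its image has diameter at most $\pi e^s\lambda$. The sphere $f_\tau(S^m)$ meets a ray from $\Omega$. By (F3), the image of $\Phi_s\circ f_\tau$ therefore contains a point where $\rho\ge e^s\lambda q_\tau$. Since $\rho$ is $1$-Lipschitz,
\begin{equation}\label{escape}
\min\rho\circ\Phi_s\circ f_\tau\ge e^s\lambda\,(q_\tau-\pi).
\end{equation}
The right side tends to infinity with $s$. By (F2), no flow line starting on $f_\tau(S^m)$ can then contain a point outside $U$. Thus all the maps $\Phi_s\circ f_\tau$ take values in $U$, and they are homotopic there.

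Take $\tau=1$ and $s$ large. We can approximate $\Phi_s\circ f_1$ uniformly by smooth maps whose Lipschitz constants exceed $e^s\lambda$ by an arbitrarily small amount. (Embed $\M$ isometrically in a Euclidean space, average over rotations of $S^m$ near the identity, and project back to $\M$.) Let $F$ be a sufficiently good approximation and put $\Lambda=p^{-1}\min\rho\circ F$. Since $p<q_1-\pi$, (\ref{escape}) gives $\Lip F\le\Lambda$.
\end{proof}

\section{Proof of the main result}\label{proofs}

We bound the two curvature ratios in terms of $q$ in Propositions \ref{ricci} and \ref{scalar}. Theorems \ref{main} and \ref{slice} are deduced at the end of the section. Our sign convention is that $\langle Rm(X,Y)Y,X\rangle\ge0$.

\subsection{Estimate of the Ricci curvature by the harmonic map heat flow}

\begin{proposition}\label{ricci}
If $\M$ contains a $q$-collar, then
\[
\ARCR(g)\ge(n-2)(q-\pi)^2-(n-1).
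\]
\end{proposition}

\begin{proof}
If not, there are $B>\ARCR(g)$ and $0<p<q-\pi$ such that
\[
\delta:=m-1-(B+m)p^{-2}>0 .
\]
Choose $\rho_0>a$ so that $\|Rc\|\le B\rho^{-2}$ on $\{\rho\ge\rho_0\}$. Take $F$ from Proposition \ref{push}, with $\Lambda$ so large that
\begin{equation}\label{large}
p^2\Lambda^2e^{-m/(\delta p^2)}>\rho_0^2 .
\end{equation}
Let $h_t:S^m\to\M$ be the maximal smooth solution of the harmonic map heat flow with $h_0=F$ \cite{ES-64}. Define
\[
y(t)=(\Lip h_t)^2,\qquad w(t)=\min\rho^2\circ h_t,\qquad \zeta=y/w .
\]
These functions are locally Lipschitz in $t$, and $\zeta(0)\le p^{-2}$. We derive two differential inequalities, valid for almost every $t$ as long as $w>\rho_0^2$.

Let $\alpha=h_t^*g$. At a point where its largest eigenvalue equals $y$, choose an orthonormal eigenbasis $e_1,\dots,e_m$ with $\alpha(e_1,e_1)=y$, and write $Z_i=dh_t(e_i)$. The Bochner formula (Lemma 2.1 of \cite{LW-23}) reads
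\begin{align*}
(\partial_t\alpha-\Delta\alpha)(e_1,e_1)={}&-2|\nabla dh_t(e_1,\cdot)|^2-2(m-1)y\\
&+2\sum_i\langle Rm(Z_1,Z_i)Z_i,Z_1\rangle .
\end{align*}
The vectors $Z_i$ are mutually orthogonal, $|Z_i|^2\le y$, and the sectional curvature is nonnegative. Hence the last sum is at most $y\,Rc(Z_1,Z_1)\le By^2/w$. Also $(\Delta\alpha)(e_1,e_1)\le0$ at the maximum. Therefore
\begin{equation}\label{y}
y'\le2y\,\big(B\zeta-(m-1)\big).
\end{equation}

Next, let $x$ be a minimum point of $u\circ h_t$, and let $\bar u$ be the upper support function for $u$ at $h_t(x)$ given by Lemma \ref{hessian}. Then $\bar u\circ h_t$ has a local minimum at $x$, and there
\[
\partial_t(\bar u\circ h_t)=\Delta(\bar u\circ h_t)-\sum_i\nabla^2\bar u\,(dh_t(e_i),dh_t(e_i))\ge-my .
\]
We have $w(t')\le2\bar u(h_{t'}(x))$ for $t'$ near $t$, with equality at $t'=t$. Thus
\begin{equation}\label{w}
w'\ge-2my .
\end{equation}

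Together (\ref{y}) and (\ref{w}) give $\zeta'\le2\zeta\,((B+m)\zeta-(m-1))$, whence
\[
\zeta(t)\le p^{-2}e^{-2\delta t}.
\]
Integrating $(\log w)'\ge-2m\zeta$ and using (\ref{large}), we get
\[
w(t)\ge p^2\Lambda^2e^{-m/(\delta p^2)}>\rho_0^2 .
\]
By continuity these estimates hold on the whole interval of existence. Moreover (\ref{y}) now gives $y(t)\le\Lambda^2e^{-2\delta t}$.

Apply the argument for (\ref{w}) to the lower support functions of $b_\gamma$ in Lemma \ref{busemann}, and let $\eta\to0$. It shows that $\max b_\gamma\circ h_t$ is nonincreasing for every ray $\gamma$. So $h_t(S^m)$ remains in the compact set
\[
\{b\le\max b\circ F\}\cap\{\rho\ge\rho_0\}.
\]
As $|dh_t|$ is bounded as well, the flow exists for all time. Since $y\to0$, for large $t$ the image of $h_t$ lies in a small convex ball disjoint from $\Omega$. Then $F$, and with it $f_1$, is null-homotopic in $\M\setminus\Omega$. This is a contradiction.
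\end{proof}

\begin{remark}
Only the last slice of the collar was needed, and the proof applies equally when $\Omega$ is a point and $a=0$. So if a $\lambda$-Lipschitz embedded sphere bounds a compact domain containing a ball of radius $q\lambda$, with $q>\pi$, then the conclusion of Proposition \ref{ricci} holds. In particular there is a bound for necks that are only $C^0$-close to a long cylinder.
\end{remark}

\subsection{An almost parallel normal field}

The map $F$ need not be an immersion, and $\rho$ need not be smooth along it. We now construct a substitute for the unit normal. The point is that at infinity the semiconcave function $\rho$ is close to the convex function $b$. We need one elementary estimate, proved in Appendix B.

\begin{lemma}\label{develop}
Suppose that $0\le\sec\le K$ on $B(x,3\delta)$, where $K\delta^2$ is less than a small constant depending on $n$. Let $P$ be parallel transport along a curve of length at most $\delta$ from $x$ to $x'$. Then there is $v_0\in T_x\M$ with $|v_0|\le\delta$ such that
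\[
d\big(\exp_{x'}Pv,\ \exp_x(v_0+v)\big)\le CK\delta^3\qquad\text{for all }|v|\le\delta .
\]
\end{lemma}

\begin{lemma}\label{normal}
Suppose $\M$ contains a $q$-collar, $\ASCR(g)<B<\infty$, and $4\le p<q-\pi$. Let $F$ be as in Proposition \ref{push}, with $\Lambda$ sufficiently large, and replace $g$ by $\Lambda^{-2}g$. Then $F$ is $1$-Lipschitz, $R\circ F\le B/p^2$, and $F^*T\M$ has a smooth unit section $\nu$ with
\[
|\nabla\nu|\le C/p,\qquad \nu^\perp\cong TS^m .
\]
\end{lemma}

\begin{proof}
Divide $\rho$ and $b$ by $\Lambda$ as well, so that $p\le\rho\circ F\le p+\pi$. For large $\Lambda$ we have $R\circ F\le B/p^2$. The closed $1$-neighborhood $W$ of $F(S^m)$ is then disjoint from $\Omega$, and on $W$ we have
\[
\rho\ge p/2,\qquad 0\le\sec\le K:=4B/p^2 .
\]
By Lemma \ref{busemann}, $\eta:=\sup_W|\rho-b|$ tends to $0$ as $\Lambda\to\infty$.

Let $x\in F(S^m)$, $X\in\X(x)$ and $|v|\le1$. Lemma \ref{hessian} gives
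\[
\rho(\exp_xv)\le\rho(x)+\langle X,v\rangle+|v|^2/p .
\]
The convexity of $b$ gives $\rho(\exp_xv)+\rho(\exp_x(-v))\ge2\rho(x)-4\eta$. Applying the first inequality to both $v$ and $-v$, we obtain
\begin{equation}\label{affine}
\big|\rho(\exp_xv)-\rho(x)-\langle X,v\rangle\big|\le|v|^2/p+4\eta .
\end{equation}

Fix $\delta\in(0,1/4]$ so small that Lemma \ref{develop} applies and that $CK\delta\le1/p$ for the dimensional constants $C$ below. Then take $\Lambda$ so large that $12\eta\le\delta^2/p$. Consider a curve in $F(S^m)$ of length at most $\delta$ from $x$ to $x'$, and let $X\in\X(x)$, $X'\in\X(x')$. Let $P$ and $v_0$ be as in Lemma \ref{develop}, and let $|v|=\delta$. By that lemma, applied to $v$ and to $0$, the two differences
\[
\rho(\exp_{x'}Pv)-\rho(x')\qquad\text{and}\qquad\rho(\exp_x(v_0+v))-\rho(\exp_xv_0)
\]
agree up to $CK\delta^3$. By (\ref{affine}), the first is $\langle X',Pv\rangle$ up to $\delta^2/p+4\eta$, and the second is $\langle X,v\rangle$ up to $5\delta^2/p+8\eta$. Dividing by $\delta$ gives
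\begin{equation}\label{parallel}
|X'-PX|\le6\delta/p+12\eta/\delta+CK\delta^2\le8\delta/p .
\end{equation}

Choose a smooth partition of unity $\{\chi_i\}$ on $S^m$, subordinate to balls $B(\theta_i,\delta)$, with $\sum|d\chi_i|\le C/\delta$. On $B(\theta_i,\delta)$ let $Y_i$ be the section of $F^*T\M$ obtained from a vector in $\X(F(\theta_i))$ by parallel transport along the radial geodesics from $\theta_i$. The curvature of $F^*T\M$ is at most $CK$, so $|\nabla Y_i|\le CK\delta\le1/p$. By (\ref{parallel}),
\[
|Y_i(\theta)-X|\le8\delta/p\le1/2\qquad\text{for all }\theta\in B(\theta_i,\delta),\ X\in\X(F(\theta)).
\]
Put $Y=\sum\chi_iY_i$. At any $\theta$, and for any $X\in\X(F(\theta))$, we have $|Y-X|\le1/2$ and
\[
\nabla Y=\sum\chi_i\nabla Y_i+\sum d\chi_i\otimes(Y_i-X).
\]
Hence $\nu=Y/|Y|$ satisfies $|\nabla\nu|\le C/p$ and $\langle\nu,X\rangle>0$.

By (\ref{V}), the linear homotopy from $\nu$ to $V\circ F$ does not vanish. Since $F$ is homotopic to $f_\tau$ in $U$, it follows that $\nu^\perp\cong f_\tau^*(V^\perp)$. For small $\tau$ the function $\rho$ is smooth near $f_\tau(S^m)$, its gradient is transverse to this sphere, and $\langle V,\nabla\rho\rangle>0$. So $f_\tau^*(V^\perp)\cong TS^m$.
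\end{proof}

\subsection{Estimate of the scalar curvature by a Dirac operator}

The next lemma adapts the argument of Goette and Semmelmann \cite{GS-02} to the bundle $\nu^\perp$.

\begin{lemma}\label{dirac}
Suppose $\M$ has nonnegative curvature operator and $m\not\equiv3\pmod4$. Let $F:S^m\to\M$ be smooth and $1$-Lipschitz, and let $\nu$ be a unit section of $F^*T\M$ with $\nu^\perp\cong TS^m$. Then
\[
m(m-1)\le\max R\circ F+C\max|\nabla\nu|^2 .
\]
\end{lemma}

\begin{proof}
Give $E=\nu^\perp$ the projected connection $\nabla^E$, with curvature $R^E$. Identify $E$ isometrically with $TS^m$ and write $\nabla^E=\nabla+\omega$, where $\nabla$ is the Levi-Civita connection of $S^m$. For a local orthonormal frame $e_i$, define operators on real differential forms by
\[
c_i=e^i\wedge-\iota_{e_i},\qquad\hat c_i=e^i\wedge+\iota_{e_i}.
\]
They anticommute with one another, and $c_i^2=-1$, $\hat c_i^{\,2}=1$. Set
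\[
\nabla'=\nabla-\frac14\sum_{k,l}\langle\omega e_k,e_l\rangle\,\hat c_k\hat c_l,\qquad D=\sum_ic_i\nabla'_{e_i}.
\]
Locally $D$ is the Dirac operator of $S^m$ twisted by the spinors of $E$. It is self-adjoint, it exchanges even and odd forms, and it differs from $d+d^*$ by a term of order zero. The Lichnerowicz formula (\cite{BGV-92}, Theorem 3.52) is
\begin{equation}\label{lich}
D^2=\nabla'^*\nabla'+\frac{m(m-1)}4-\frac18\sum_{i,j,k,l}\langle R^E(e_i,e_j)e_k,e_l\rangle\,c_ic_j\hat c_k\hat c_l .
\end{equation}

We claim that $\ker D\ne0$. If $m$ is even, the index of $D$ from even to odd forms is $\chi(S^m)=2$. If $m\equiv1\pmod4$, then $J=c_1\cdots c_m$ is skew-adjoint and commutes with $D$. So $JD$ is a real skew-adjoint elliptic operator on even forms. The parity of the dimension of its kernel is a homotopy invariant \cite{AS-71}. Deforming $\omega$ to $0$, we see that this parity is that of $\sum_ib_{2i}(S^m)=1$. This proves the claim.

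It remains to estimate the last term of (\ref{lich}). By the Gauss equation, $R^E$ differs from the restriction of $F^*Rm$ to $E$ by at most $C|\nabla\nu|^2$. Since the curvature operator is nonnegative, at each point of $\M$ there are $2$-forms $\xi_\mu$ with
\[
\langle Rm(X,Y)W,Z\rangle=\sum_\mu\xi_\mu(X,Y)\,\xi_\mu(Z,W).
\]
Then $\sum|\xi_\mu|^2=R/2$, and $\sum\xi_\mu\wedge\xi_\mu=0$ by the Bianchi identity. For a $2$-form $\xi$ write $c(\xi)=\sum_{i<j}\xi_{ij}c_ic_j$, and define $\hat c(\xi)$ in the same way. The contribution of $F^*Rm$ to (\ref{lich}) is
\[
Q=\frac12\sum_\mu c(F^*\xi_\mu)\,\hat c(\xi_\mu|_E).
\]
The operator $c(\xi)$ is skew-adjoint and satisfies $c(\xi)^2=-|\xi|^2+c(\xi\wedge\xi)$. The same holds for $\hat c(\xi)$. The terms of degree four cancel on summing over $\mu$. Hence, for any form $\psi$,
\[
\sum_\mu|c(F^*\xi_\mu)\psi|^2=\sum_\mu|F^*\xi_\mu|^2|\psi|^2\le\frac R2|\psi|^2,\qquad
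\sum_\mu|\hat c(\xi_\mu|_E)\psi|^2\le\frac R2|\psi|^2 .
\]
The Cauchy--Schwarz inequality now gives $|\langle Q\psi,\psi\rangle|\le\frac R4|\psi|^2$. Apply (\ref{lich}) to a nonzero $\psi\in\ker D$ and integrate against $\psi$. We get
\[
\int_{S^m}\big(m(m-1)-R\circ F-C|\nabla\nu|^2\big)|\psi|^2\le0,
\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{scalar}
If $\M^n$ has nonnegative curvature operator, $4\nmid n$, and $\M$ contains a $q$-collar, then
\[
\ASCR(g)\ge(n-1)(n-2)(q-\pi)^2-C .
\]
\end{proposition}

\begin{proof}
We may assume that $\ASCR(g)<\infty$ and, after enlarging $C$, that $q-\pi>4$. Let $B>\ASCR(g)$ and $4\le p<q-\pi$. Lemmas \ref{normal} and \ref{dirac} give $m(m-1)\le(B+C)/p^2$. Now let $B\to\ASCR(g)$ and $p\to q-\pi$.
\end{proof}

\subsection{The final argument}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{compare}) we may assume that $\ARCR(g)<\infty$. Lemma \ref{neckcollar} then provides an $(\ell-2)$-collar. Since $\ell\ge8$,
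\[
(\ell-2-\pi)^2-(\ell-7)^2=(5-\pi)(2\ell-9-\pi)\ge2\ge\frac{n-1}{n-2}.
\]
So Proposition \ref{ricci} gives the first inequality in (i). The others follow from (\ref{compare}) and
\[
\ell-7\ge\frac2{5\varepsilon}-\frac7{20\varepsilon}=\frac1{20\varepsilon}.
\]
Part (ii) follows from Proposition \ref{scalar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
Take $a=1/\kappa$. For any $q$ with $\pi<q<1/(\kappa\lambda)$, a sufficiently thin outer tubular neighborhood of $\partial\Omega$ is a $q$-collar. Apply Propositions \ref{ricci} and \ref{scalar}, and let $q\to1/(\kappa\lambda)$.
\end{proof}

\section{Existence of necks in asymptotically conical manifolds}\label{examples}

\begin{proof}[Proof of Proposition \ref{sharp}]
On $\mathbb{R}^n$ take
\[
g=dt^2+\phi(t)^2g_{S^m},\qquad\phi(t)=\beta t+(1-\beta)\tanh t .
\]
This metric is smooth and complete. The eigenvalues of its curvature operator are the radial curvature $-\phi''/\phi$ and the tangential curvature $(1-\phi'^2)/\phi^2$. Both are positive and bounded, with value $2(1-\beta)$ at the origin. Multiplied by $t^2$, they tend to $0$ and $\beta^{-2}-1$ respectively as $t\to\infty$. This gives the stated values of ARCR and ASCR.

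Define $z$ by $dz=dt/\phi$, so that $z\to\infty$ as $t\to\infty$. Then $g=\phi^2\bar g$, so $r=\phi$ and $\hat g=\bar g$. Hamilton's volume normalization holds by the choice of $z$, and the other conditions of normality hold by symmetry. We have $d\log r/dz=\phi'\to\beta$, and all higher derivatives of $\log r$ tend to $0$. Hence for $\varepsilon>\beta$, every interval of length $2L$ far enough out gives an $(\varepsilon,k,L)$-neck. Finally, the ball of radius $t$ about the origin has $\kappa\lambda=\phi'(t)$, which tends to $\beta$.
\end{proof}

\begin{remark}\label{three}
For $n=3$ and positive sectional curvature, recent work gives the infimum exactly: it is $2(\varepsilon^{-2}-1)$ for all $0<\varepsilon<1$, $k$ and $L$. Indeed, $\M$ is then diffeomorphic to $\mathbb{R}^3$ \cite{GM-69}. Let
\[
\mathcal{V}=\lim_{t\to\infty}\frac{\operatorname{Vol}B(O,t)}{\frac43\pi t^3}.
\]
Hu \cite{Hu-26} and Xu \cite{X-26} prove that $t^{-1}\int_{B(O,t)}R\to8\pi(1-\mathcal{V})$. If $\ASCR(g)$ is finite, this limit is at most $4\pi\mathcal{V}\ASCR(g)$, so $\ASCR(g)\ge2(\mathcal{V}^{-1}-1)$.

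In a normal neck each slice has constant mean curvature $H$, and volume is swept out at the rate $4\pi r^3$. The first variation of area then gives $|H|=2|r'|/r^2\le2\varepsilon/r$. The Heintze--Karcher inequality \cite{HK-78}, applied outside a slice, yields $\mathcal{V}\le\varepsilon^2$. This proves the lower bound, and Proposition \ref{sharp} shows that it is sharp.
\end{remark}

\section{Appendices}

\subsection{A}

\begin{proof}[Proof of Lemma \ref{neckcollar}]
We first show that the middle slice bounds a compact domain. If it does not, it represents a nonzero class in $H_{n-1}(\M;\mathbb{Z}_2)$. Then the soul of $\M$ has codimension one. By the soul and splitting theorems \cite{CG-72}, $\M$ or a double cover of $\M$ is isometric to $\Sigma\times\mathbb{R}$ with $\Sigma$ compact. Since $\ARCR(g)<\infty$, the factor $\Sigma$ is flat. So $\M$ is aspherical and the slice is null-homotopic, a contradiction.

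After reversing $z$ if necessary, the slice $z=z_-$ therefore bounds a compact smooth domain $\Omega$, and the rest of the neck lies outside $\Omega$.

By (\ref{neck}), $(1-\varepsilon)\bar g\le\hat g\le(1+\varepsilon)\bar g$. Let $\hat\nu$ be the $\hat g$-unit normal of a slice and let $v$ be a $\hat g$-unit tangent vector. The slices are totally geodesic for $\bar g$. So the formula for the difference of two Levi-Civita connections shows that the second fundamental form for $\hat g$ satisfies
\[
|\widehat{II}(v,v)|=\Big|(\bar\nabla_v\hat g)(v,\hat\nu)-\tfrac12(\bar\nabla_{\hat\nu}\hat g)(v,v)\Big|\le\tfrac32\,\varepsilon(1-\varepsilon)^{-3/2}.
\]
The principal curvatures for $g=r^2\hat g$ are $r^{-1}(\hat\kappa_i+\hat\nu(\log r))$, where $\hat\kappa_i$ are those for $\hat g$. Also $|\hat\nu(\log r)|\le\varepsilon(1-\varepsilon)^{-1/2}$. Hence we may take
\[
a=\frac{2(1-\varepsilon)^{3/2}}{5\varepsilon}\,r(z_-).
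\]

Consider the slice $z=z_-+t$. Its parametrization has Lipschitz constant at most $(1+\varepsilon)^{1/2}r(z)$. For $z'\le z$ we have $r(z')\ge r(z)e^{-\varepsilon(z-z')}$. Any path from $\Omega$ to this slice crosses the part of the neck between them, so its length is at least
\[
(1-\varepsilon)^{1/2}\int_{z_-}^{z}r(z')\,dz'\ge(1-\varepsilon)^{1/2}\,r(z)\,\frac{1-e^{-\varepsilon t}}{\varepsilon}.
\]
The ratio of $\min\rho$ on the slice to its Lipschitz constant is therefore at least
\[
\frac{(1-\varepsilon)^{3/2}}{(1+\varepsilon)^{1/2}}\cdot\frac{\frac25e^{-\varepsilon t}+1-e^{-\varepsilon t}}{\varepsilon}
\ge(1-2\varepsilon)\frac{1-\frac35e^{-\varepsilon t}}{\varepsilon}
\ge\frac{1-\frac35e^{-\varepsilon t}}{\varepsilon}-2 .
\]
This is at least $6>\pi$ for every slice, and at least $\ell-2$ for the last one.
\end{proof}

\subsection{B}

\begin{proof}[Proof of Lemma \ref{develop}]
The map $\exp_x$ is nonsingular on the ball of radius $3\delta$ in $T_x\M$. Pull back the metric to this ball, and consider the orthonormal frame that is parallel along radial lines. The curvature tensor is bounded by $CK$. By the Jacobi equation, this frame differs from the constant frame by at most $CK\delta^2$, and its connection form is bounded by $CK\delta$.

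Follow the given curve from $x$ to $x'$, and then the geodesic $s\mapsto\exp_{x'}(sPv)$, $0\le s\le1$. The resulting path has length at most $2\delta$, so it lifts to a path in the ball starting at $0$. Along the lift, a parallel frame differs from the radial frame, and hence from the constant frame, by at most $CK\delta^2$. So the velocity of the lift agrees with the velocity of the path, transported back to $x$, up to a relative error $CK\delta^2$.

Let $v_0$ be the integral of this transported velocity over the given curve. Then $|v_0|\le\delta$, and the lift ends within $CK\delta^3$ of $v_0+v$. Since $\exp_x$ is $2$-Lipschitz on the ball, the lemma follows.
\end{proof}

\end{document}
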